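# Sharp logarithmic stability for magnetic inverse scattering at a fixed frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover the magnetic field and the electric potential of a Schrödinger operator in $\mathbb R^3$ from scattering data at one frequency. Suppose that they have $\sigma>0$ and $\gamma>0$ derivatives in the Wiener algebra. Bellassoued, Haddar and Labidi obtained logarithmic stability with exponents $\frac{\sigma}{\sigma+3}$ and $\frac{\gamma\sigma}{(\sigma+3)(2\gamma+3)}$. We improve both exponents for all $\sigma,\gamma$. They become $\sigma$ when $\sigma\le2\gamma+2$ and $\gamma$ when $\gamma\le2\sigma+2$, and these values are optimal. For the two coefficients together we find the exact modulus of continuity for all $\sigma,\gamma$, including an unavoidable $\log\log$ factor for far-field data.

## 1. Introduction

### Setting

Fix $k>0$ and a bounded smooth domain $\Omega\subset\mathbb R^3$ with connected exterior. With $D=-i\nabla$, put
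$$H_{A,q}=(D+A)^2+q=-\Delta+V_{A,q},\qquad \Phi(x)=\frac{e^{ik|x|}}{4\pi|x|}.$$
A pair $(A,q)$ is *admissible* if $A\in W^{1,\infty}(\mathbb R^3;\mathbb R^3)$ and $q\in L^\infty(\mathbb R^3;\mathbb C)$ have compact support in $\Omega$, and $(H_{A,q}-k^2)u=0$ has no nonzero outgoing solution. The last condition says that the direct problem is well posed. It holds if $\operatorname{Im}q\le0$, by Rellich's lemma and unique continuation. We use the standard facts about outgoing solutions in [CK].

An incident solution $v$ of the Helmholtz equation produces a unique outgoing field $u^s$ with $(H_{A,q}-k^2)u^s=-V_{A,q}v$. The point sources $v=\Phi(\cdot-y)$, $y\in\partial\Omega$, give the kernel $u^s(x,y)$ of the near-field operator $\mathcal N$ on $L^2(\partial\Omega)$. The plane waves $e^{ikx\cdot d}$ give the far-field pattern $u^\infty(\hat x,d)$.

We compare two admissible pairs at noise level $0<\eta\le e^{-e}$, under one of two hypotheses. Each hypothesis also defines a number $L$.
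$$\begin{aligned}
&\text{(N)}&&\|\mathcal N_1-\mathcal N_2\|\le\eta,&&L=\log(1/\eta);\\
&\text{(F)}&&\|u_1^\infty-u_2^\infty\|_{L^2(\mathbb S^2\times\mathbb S^2)}\le\eta,&&L=\frac{\log(1/\eta)}{\log\log(1/\eta)}.
\end{aligned}$$

Let $\|f\|_{\mathcal W^s}=\int(1+|\xi|)^s|\mathcal Ff(\xi)|\,d\xi$, where $\mathcal F$ is the Fourier transform. The $\mathcal W^0$ norm dominates the $L^\infty$ norm. For $\sigma,\gamma,M>0$, let $\mathcal K$ be the class of admissible pairs with
$$\|\operatorname{curl}A\|_{\mathcal W^\sigma}\le M,\qquad\|q\|_{\mathcal W^\gamma}\le M .$$

### Previous results

The best result I know for this problem is that of Bellassoued, Haddar and Labidi [BHL]. They use the bounds defining $\mathcal K$, the further bound $\|A\|_{W^{2,\infty}}\le M$, and a sign condition on $\operatorname{Im}q$. Under (N) they obtain
$$\|\operatorname{curl}(A_1-A_2)\|_{L^\infty}\le CL^{-\frac{\sigma}{\sigma+3}},\qquad
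\|q_1-q_2\|_{L^\infty}\le CL^{-\frac{\gamma\sigma}{(\sigma+3)(2\gamma+3)}}.$$
For $L^2$ far-field data they obtain the same exponents with an arbitrarily small loss. These exponents stay below $1$ and $1/2$, however smooth the coefficients are.

For boundary data, logarithmic stability in the magnetic problem is due to Tzou [T], and for rough coefficients to Caro and Pohjola [CP]. The later papers [PRT, P26] concern partial data.

More is known when $A=0$.

- Logarithmic stability is due to Alessandrini [A], and for scattering data to Stefanov [St] and Hähner–Hohage [HH].
- Novikov [N] obtained exponents that grow with the smoothness. Isaev and Novikov [IN] proved an $L^2$ estimate from the Dirichlet-to-Neumann map with exponent $2s/3$, for bounded potentials whose difference is in $H^s$.
- Liimatainen, Salo and Trad [LST] recently treated analytic periodic differences. In dimension three, their estimate for the modes $|\xi|\le R$ costs a factor $e^{CR^{3/2}}$.
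- Mandache [M] showed that a logarithmic modulus is unavoidable; see also [KRS].

### New results

Put
$$\mu=\min\{\sigma,\gamma\},\qquad \alpha=\sigma\min\Big\{1,\frac{2\gamma+3}{\sigma+1}\Big\},\qquad\beta=\min\{\gamma,\,2\sigma+2\}.$$

**Theorem 1.** *If two pairs in $\mathcal K$ satisfy (N) or (F), then*
$$\|\operatorname{curl}(A_1-A_2)\|_{\mathcal W^0}\le CL^{-\alpha},\qquad\|q_1-q_2\|_{\mathcal W^0}\le CL^{-\beta}.\tag{1}$$
*In particular, these bounds hold in $L^\infty$. If both differences also have $H^s$ norm at most $2M$ for some $s>0$, then*
$$\|\operatorname{curl}(A_1-A_2)\|_{L^2}+\|q_1-q_2\|_{L^2}\le CL^{-s}.\tag{2}$$
*The constants depend only on $k,\Omega,\sigma,\gamma,M$, and in (2) on $s$.*

**Theorem 2.** *Fix a ball in $\Omega$ and one of the hypotheses (N), (F). For every sufficiently small $\eta$, each inequality below holds for some two smooth real pairs that are supported in this ball and satisfy the hypothesis.*

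*(a) With pairs in $\mathcal K$ that also satisfy $\|A_j\|_{W^{2,\infty}}\le M$:*
$$\|\operatorname{curl}(A_1-A_2)\|_{\mathcal W^0}\ge cL^{-\sigma};\qquad\|q_1-q_2\|_{\mathcal W^0}\ge cL^{-\gamma}.$$

*(b) With pairs in $\mathcal K$, for any fixed $\epsilon>0$:*
$$\|\operatorname{curl}(A_1-A_2)\|_{L^\infty}\ge cL^{-\sigma-\epsilon};\qquad\|q_1-q_2\|_{L^\infty}\ge cL^{-\gamma-\epsilon}.$$

*(c) With pairs satisfying $\|\operatorname{curl}A_j\|_{H^s},\|q_j\|_{H^s}\le M$, for any fixed $s>0$:*
$$\|\operatorname{curl}(A_1-A_2)\|_{L^2}\ge cL^{-s};\qquad\|q_1-q_2\|_{L^2}\ge cL^{-s}.$$

These theorems have the following consequences.

- Both exponents of [BHL] improve for all $\sigma,\gamma$, and the $W^{2,\infty}$ bound is removed. For $\sigma=\gamma=3$, the exponents $1/2$ and $1/6$ both become $3$.
- For all $\sigma,\gamma$, the worst-case sum of the two errors in (1) is comparable to $L^{-\mu}$.
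- Separately, the magnetic estimate is sharp when $\sigma\le2\gamma+2$, and the electric estimate is sharp when $\gamma\le2\sigma+2$. In these ranges the exponents are also optimal for the $L^\infty$ norm.
- For $s>3/2$, the class in (c) lies in some class $\mathcal K$. Its exact $L^2$ modulus is therefore $L^{-s}$.

I do not know whether $\alpha$ is optimal when $\sigma>2\gamma+2$, or whether $\beta$ is optimal when $\gamma>2\sigma+2$.

### Method

We construct complex geometrical optics solutions [SU, Su] with parameter of size $\tau$ whose Fourier coefficients have one summable majorant for all directions. The errors in all modes $|\xi|\le c\tau$ then satisfy a convolution inequality with a small kernel, and can be absorbed together. Absorption of remainders is used for $A=0$ in [N, IN].

The magnetic term is not a small perturbation, so we obtain the majorant from a Carleman estimate and a noncommutative Wiener lemma. The multiplier $\Lambda_\zeta$ below and the averaging over $\zeta$ follow ideas of Haberman and Tataru [HT].

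## 2. The gauge and the data

In Sections 2–4 we assume, after a dilation, that $\overline\Omega\subset B_{1/8}$, where $B_r=\{|x|<r\}$. This changes only constants. We may also assume that $L$ is large.

Functions supported in $B_3$ are regarded as functions on $\mathbb T=\mathbb R^3/2\pi\mathbb Z^3$, with coefficients $\hat f(l)=(2\pi)^{-3}\int_{\mathbb T}fe^{-il\cdot x}dx$. If $f$ is supported in $B_{1/2}$, then $\|f\|_{\mathcal W^s}$ is comparable to $\sum_l(1+|l|)^s|\hat f(l)|$. This follows by writing $f=\chi f$ with a smooth cutoff $\chi$. The two $H^s$ norms are also comparable.

For a vector field $A$, let $\hat A^\perp(l)$ be the projection of $\hat A(l)$ onto $l^\perp$, with $\hat A^\perp(0)=\hat A(0)$. It is gauge invariant, and $|\widehat{\operatorname{curl}A}(l)|=|l||\hat A^\perp(l)|$. Put $K_0(l)=C(1+|l|)^{-\sigma-10}$ with a large constant $C\geq1$.

**Lemma 3.** *On Lipschitz fields supported in $\Omega$ with curl in $\mathcal W^\sigma$, there is a linear map $A\mapsto A^\flat=A+\nabla g_A$, with $g_A\in W^{2,\infty}$ real and supported in $B_{3/8}$, such that*
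$$|\widehat{A^\flat}|\le K_0*|\hat A^\perp|,\qquad\sum_l(1+|l|)^{1+\sigma}|\widehat{A^\flat}(l)|\le C\|\operatorname{curl}A\|_{\mathcal W^\sigma}.$$

*Proof.* Solve $\Delta h=-\operatorname{div}A$ on $\mathbb T$, with $h$ vanishing at a fixed point of $\partial B_{1/4}$. Then $A^\perp=A+\nabla h$ has coefficients $\hat A^\perp(l)$. Choose a real $\chi\in C_c^\infty(B_{3/8})$ equal to $1$ on $B_{1/4}$, and set
$$A^\flat=A+\nabla(\chi h)=\chi A^\perp+h\nabla\chi .$$
The coefficients of $\chi A^\perp$ are bounded by $|\hat\chi|*|\hat A^\perp|$.

Outside $B_{1/8}$, the field $\nabla h=A^\perp$ is harmonic. Near the shell $1/4\le|x|\le3/8$ it therefore equals its convolution with a fixed radial mollifier supported in $B_{1/16}$. So on that shell, $h$ and each of its derivatives are bounded by a constant times $\sum_j(1+|j|)^{-n}|\hat A^\perp(j)|$, for every $n$. Hence
$$|\widehat{h\nabla\chi}(l)|\le C_n\sum_j\frac{|\hat A^\perp(j)|}{(1+|l|)^n(1+|j|)^n}\le C_n\sum_j\frac{|\hat A^\perp(j)|}{(1+|l-j|)^n}.$$
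This proves the first bound. The second follows from it, with $\hat A(0)$ controlled by $\int A=\frac12\int x\times\operatorname{curl}A$. Finally, $\nabla(\chi h)=A^\flat-A$ is Lipschitz. ∎

This gauge change multiplies total fields by $e^{-ig_A}$. It preserves well-posedness and the scattered fields outside $B_{3/8}$.

From now on $A_j$ denotes $A_j^\flat$. Write $V_j=V_{A_j,q_j}$, $a=A_2-A_1$ and $p=q_2-q_1$. By linearity,
$$|\hat a|\le K_0*|\hat a^\perp|.\tag{3}$$
The transpose of $V_1$ is $V_1^t=V_{-A_1,q_1}$. For $u_1,u_2\in H^2(B_1)$ with
$$(H_{-A_1,q_1}-k^2)u_1=0,\qquad(H_{A_2,q_2}-k^2)u_2=0\quad\text{in }B_1,\tag{4}$$
define
$$I(u_1,u_2)=\int u_1(V_2-V_1)u_2=\int a\cdot(u_1Du_2-u_2Du_1)+\big(a\cdot(A_1+A_2)+p\big)u_1u_2 .$$

**Lemma 4.** *Assume (N) or (F). For every $C_0$ there is $c_0>0$ with the following property. If $\tau=c_0L$ is large and the solutions (4) satisfy $\|u_j\|_{H^2(B_1)}\le e^{C_0\tau}$, then $|I(u_1,u_2)|\le e^{-\tau}$.*

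*Proof.* The incident parts
$$v_1=u_1+\Phi*(V_1^tu_1),\qquad v_2=u_2+\Phi*(V_2u_2)$$
solve the Helmholtz equation in $B_1$, and $\|v_j\|_{H^2(B_1)}\le C\|u_j\|_{H^2(B_1)}$.

Let $U$ be the scattered field of $v_2$ in the second medium minus its scattered field in the first. Then $(H_{A_1,q_1}-k^2)U=-(V_2-V_1)u_2$. Apply Green's formula, and recall that the boundary form of two outgoing solutions vanishes. This gives
$$I(u_1,u_2)=\int_{\partial B_{1/2}}(v_1\partial_\nu U-U\partial_\nu v_1)=\int_{\partial\Omega}(v_1\partial_\nu U_0-U_0\partial_\nu v_1).\tag{5}$$
Here $U_0$ is the same difference in the original gauges. It equals $U$ outside $B_{3/8}$ and solves the Helmholtz equation outside a compact subset of $\Omega$.

*Case (N).* Let $v_j^+$ be the outgoing solution outside $\Omega$ with boundary value $v_j$, and put $f_j=\partial_\nu v_j-\partial_\nu v_j^+$. Then $\|f_j\|_{L^2(\partial\Omega)}\le C\|v_j\|_{H^2(B_1)}$, and in $\Omega$ the function $v_j$ is the single layer potential of $f_j$. Thus $U_0=(\mathcal N_2-\mathcal N_1)f_2$ on $\partial\Omega$.

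Subtracting the vanishing boundary form of $v_1^+$ and $U_0$ from (5) gives $I=-\int_{\partial\Omega}f_1U_0$. So $|I|\le C\eta e^{2C_0\tau}$, which suffices for small $c_0$.

*Case (F).* Write $\mathcal Hg(x)=\int_{\mathbb S^2}e^{ikx\cdot d}g(d)\,dS(d)$. If $v_j=\mathcal Hg_j$, then (5) and Green's formula for the far field give $I=-4\pi\int g_1(d)U^\infty(-d)\,dS(d)$. Hence
$$|I|\le C\eta\|g_1\|_{L^2}\|g_2\|_{L^2}.\tag{6}$$
We reduce to this situation by approximation.

Let $X=H^1(B_{1/2})$ and let $V$ be $V_1^t$ or $V_2$. We claim that the map
$$X\times L^2(\mathbb S^2)\to X,\qquad(u,g)\mapsto u+\Phi*(Vu)+\mathcal Hg\tag{7}$$
has a uniformly bounded right inverse.

Its range is closed, because $u\mapsto\Phi*(Vu)$ is compact. Suppose that $\lambda\in X^*\subset H^{-1}(\mathbb R^3)$ annihilates the range, and put $z=\Phi*\lambda$. Then $\lambda=-V^tz$, so $(-\Delta+V^t-k^2)z=0$. The far field of $z$ vanishes, because $\lambda$ annihilates every $\mathcal Hg$. Rellich's lemma and unique continuation give $z=0$, so $\lambda=0$.

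Thus (7) is onto for all coefficients in $C^1\times C^0$ supported in $\overline{B_{3/8}}$. By Lemma 3, our coefficients lie in a compact set of such pairs. Right inverses can be chosen locally uniformly bounded, so the claim follows.

Now let $u$ be one of the $u_j$. Expand its incident part as $v=\sum_\ell j_\ell(k|x|)Y_\ell(\hat x)$, with $Y_\ell$ a spherical harmonic of degree $\ell$. By the Funk–Hecke formula, the sum over $\ell\le J$ is $\mathcal Hg^J$ with $g^J=\sum_{\ell\le J}Y_\ell/(4\pi i^\ell)$. Uniformly for $r\le1$,
$$j_\ell(kr)=\frac{(kr)^\ell}{(2\ell+1)!!}\big(1+O(1/\ell)\big).$$
Orthogonality and interior regularity therefore give, for $J\ge1$,
$$\|g^J\|_{L^2}\le(CJ)^J\|v\|_{L^2(B_1)},$$
$$\|v-\mathcal Hg^J\|_X\le C\|v-\mathcal Hg^J\|_{L^2(B_{3/4})}\le C(3/4)^J\|v\|_{L^2(B_1)}.$$

Apply the right inverse of (7) to $v-\mathcal Hg^J$, obtaining $(\tilde u,\tilde g)$. Then $u-\tilde u$ is the restriction of a solution on $\mathbb R^3$ with incident part $\mathcal H(g^J+\tilde g)$. Since $I$ is bounded on $X\times X$, (6) yields
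$$|I(u_1,u_2)|\le Ce^{2C_0\tau}\big(\eta(CJ)^{2J}+(3/4)^J\big).$$
Take $J=\lceil C'\tau\rceil$ with $C'$ large, and then $c_0$ small. The result follows because $\tau\log\tau\le c_0\log(1/\eta)$. ∎

## 3. Solutions with a common Fourier majorant

For $\tau\ge1$, define a weight on $\mathbb Z^3$ by
$$w(l)=(1+|l|)^\mu\min\{1+|l|,\tau\}.$$
It satisfies $w(l+j)\le w(l)w(j)$ and $w(l+j)\le2^{1+\mu}(w(l)+w(j))$.

Consider a family $f=(f_\zeta)$ of functions on $\mathbb T$, or a family $T=(T_\zeta)$ of operators with Fourier matrices $T_\zeta(l,j)$. Put
$$[f]_w=\sum_lw(l)\sup_\zeta|\hat f_\zeta(l)|,\qquad[T]_w=\sum_lw(l)\sup_{\zeta,j}|T_\zeta(j+l,j)|.$$
Note that the supremum is inside the sum. Define $[\,\cdot\,]_1$ in the same way with weight $1$.

These are Banach algebra norms. They are invariant under adjoints, and $[Tf]_w\le[T]_w[f]_w$, with the same bound for weight $1$. Multiplication by $f$ has the same norm as $f$. Also $\|T\|:=\sup_\zeta\|T_\zeta\|_{L^2\to L^2}\le[T]_1$. All constants below are independent of $\tau$.

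The next lemma is a norm-controlled Wiener lemma of the kind proved in [B, GK, SS]. We give the repeated-squaring proof because we need uniformity in $\tau$.

**Lemma 5.** *If $S_\zeta=S_\zeta^*\ge c_1>0$ for all $\zeta$ and $[S]_w\le C_1$, then $[S^{-1}]_w\le C(c_1,C_1,\mu)$.*

*Proof.* For any family $Y$ and $\varrho\ge1$, we have $[Y]_1\le C\varrho^3\|Y\|+\varrho^{-\mu}[Y]_w$. Optimizing in $\varrho$ gives, with $\theta=\mu/(3+\mu)$,
$$[Y^2]_w\le C[Y]_1[Y]_w\le C\|Y\|^\theta[Y]_w^{2-\theta}.$$
Put $X=\mathrm{Id}-S/(2C_1)$ and $b=1-c_1/(2C_1)$, so that $\|X\|\le b<1$. Applying the last inequality successively to $(X/b)^{2^j}$ gives
$$[X^{2^j}]_w\le b^{2^j}\exp\big(C(2-\theta)^j\big).$$
This is at most $1/2$ for some $j=j(c_1,C_1,\mu)$. Hence $S^{-1}=(2C_1)^{-1}\sum_nX^n$ has the required bound. ∎

In the rest of this section, $(A,q)$ is $(-A_1,q_1)$ or $(A_2,q_2)$. Families are indexed by $\zeta=t\omega$, where $\tau\le t\le2\tau$ and $\operatorname{Re}\omega,\operatorname{Im}\omega$ are orthonormal. On $\mathbb T$ put
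$$P_\zeta=D^2+2\zeta\cdot D,\qquad\Lambda_\zeta=\tau+|P_\zeta|,$$
$$H_\zeta=(D+\zeta+A)^2+q-k^2=P_\zeta+2A\cdot(D+\zeta)+(D\cdot A)+A^2+q-k^2 .$$
The symbol of $P_\zeta$ satisfies $|P_\zeta(l)|\ge|l|^2/2$ for $|l|\ge8\tau$. Therefore
$$\tau+|l|+|l|^2/\tau\le C\Lambda_\zeta(l).\tag{8}$$
By Lemma 3, $[A]_w\le C$ and $[D\cdot A]_w+[q]_w\le C\tau$. So the family $T_\zeta=H_\zeta\Lambda_\zeta^{-1}$ satisfies $[T]_w\le C$.

**Lemma 6.** *For large $\tau$ there are operators $G_\zeta$ with $[\Lambda G]_w\le C$ and $H_\zeta G_\zeta g=g$ in $B_1$ for every $g\in L^2(\mathbb T)$.*

*Proof.* We first recall the Carleman estimate (see [DKSU])
$$\tau\|f\|_{L^2}\le C\|H_\zeta^*f\|_{L^2},\qquad f\in C_c^\infty(B_3),\tag{9}$$
with its proof, to show that it is uniform. Rotate so that the exponential weight depends on $x_1$, and let $\phi=tx_1+\lambda x_1^2/2$ with $t\ge6\lambda\ge6$. The operator $-e^\phi\Delta e^{-\phi}$ has symmetric part $Q=-\Delta-\phi'^2$ and antisymmetric part $2\phi'\partial_1+\lambda$. Their commutator is $4\lambda(\phi'^2-\partial_1^2)$. Thus
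$$\|e^\phi\Delta e^{-\phi}f\|^2\ge\|Qf\|^2+\lambda t^2\|f\|^2\ge c\lambda\big(\|\nabla f\|^2+t^2\|f\|^2\big),$$
where we used $\|\nabla f\|^2=(Qf,f)+\|\phi'f\|^2$. A large fixed $\lambda$ absorbs the lower-order terms. Removing the bounded factor $e^{\lambda x_1^2/2}$ and conjugating by $e^{i\operatorname{Re}\zeta\cdot x}$ gives (9).

Given $g\in L^2(\mathbb T)$, (9) and the Hahn–Banach theorem provide $r$ with $H_\zeta r=g$ in $B_3$ and $\tau\|r\|_{L^2(B_3)}\le C\|g\|$. Interior estimates give $r\in H^2_{\rm loc}(B_3)$ and $\|\nabla r\|_{L^2(B_{5/2})}\le C\|g\|$.

Take $\psi\in C_c^\infty(B_{5/2})$ equal to $1$ on $B_2$. Take a real $\kappa\in C^\infty(\mathbb T)$ equal to $0$ on $B_1$ and to $1$ outside $B_2$. Then
$$f=\Lambda_\zeta(\psi r),\qquad h=g-H_\zeta(\psi r)$$
satisfy $\|f\|+\|h\|\le C\|g\|$. Since $h=0$ on $B_2$, we have $g=T_\zeta f+\kappa h$. Pairing this identity with $g$ shows that
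$$S_\zeta:=T_\zeta T_\zeta^*+\kappa^2\ge c>0.$$
Lemma 5 applies to $S$. Put $G=\Lambda^{-1}T^*S^{-1}$. Then $H_\zeta G_\zeta=\mathrm{Id}-\kappa^2S_\zeta^{-1}$, which proves the lemma. ∎

Next we construct the phase, using mollification as in [Sa, KU]. Let $A^\sharp$ be the mollification of $A$ at scale $\tau^{-1/2}$. For large $\tau$ it is supported in $B_{1/2}$. Choose a radial $\chi_1\in C_c^\infty(\{|y|<5/2\})$ on $\mathbb R^2$, equal to $1$ for $|y|\le2$. Define
$$\varphi[A,\omega](x)=-\frac1{2\pi}\int_{\mathbb R^2}\frac{\chi_1(y)}{y_1+iy_2}\,\omega\cdot A^\sharp(x-y_1\operatorname{Re}\omega-y_2\operatorname{Im}\omega)\,dy .$$
This function is supported in $B_3$, linear in $A$, and even in $\omega$. For $x\in B_1$ the cutoff has no effect, so $\omega\cdot\nabla\varphi=-\omega\cdot A^\sharp$ there.

The kernel is integrable, and applying $\partial_{y_1}+i\partial_{y_2}$ to it gives a finite measure. Consequently
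$$\begin{aligned}
|\hat\varphi(l)|+|\widehat{\omega\cdot\nabla\varphi}(l)|&\le C|\widehat{A^\sharp}(l)|,\\
\big|\widehat{\varphi[A,\omega]}(l)-\widehat{\varphi[A,\omega']}(l)\big|&\le C|\omega-\omega'|(1+|l|)|\hat A(l)|.
\end{aligned}\tag{10}$$

**Proposition 7.** *For large $\tau$ there are $m_\zeta\in H^2(\mathbb T)$, continuous in $\zeta$ with values in $L^2$, such that $H_\zeta m_\zeta=0$ in $B_1$ and*
$$[\tau^{-1}\Lambda m]_w\le C,\qquad[m-e^{i\varphi[A,\omega]}]_1+\tau^{-1}[Dm]_1\le C\tau^{-1/2}.\tag{11}$$

*Proof.* Lemma 3, (10) and the mollification give
$$[\varphi]_w+[\omega\cdot\nabla\varphi]_w+[\nabla\varphi]_1\le C,\qquad[\nabla\varphi]_w+[\nabla^2\varphi]_1\le C\tau^{1/2},$$
$$[\nabla^2\varphi]_w\le C\tau,\qquad[A-A^\sharp]_1\le C\tau^{-1/2}.$$
In $B_1$, the function $H_\zeta e^{i\varphi}$ equals
$$g_\zeta=e^{i\varphi}\big(2\zeta\cdot(A-A^\sharp)+(A+\nabla\varphi)^2+D\cdot(A+\nabla\varphi)+q-k^2\big).$$
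The algebra property gives $[g]_w\le C\tau$ and $[g]_1\le C\tau^{1/2}$. Likewise
$$P_\zeta e^{i\varphi}=e^{i\varphi}\big(2\zeta\cdot\nabla\varphi+(\nabla\varphi)^2+D\cdot\nabla\varphi\big)$$
gives $[\Lambda e^{i\varphi}]_w\le C\tau$.

Set $m=e^{i\varphi}-Gg$. Then (11) follows from Lemma 6 and (8). Every object in the formula for $m$ depends continuously on $\zeta$. ∎

## 4. Proof of Theorem 1

Let $\xi\in\mathbb Z^3$ with $|\xi|\le\tau$. Let $n_1,n_2$ be orthonormal vectors perpendicular to $\xi$, and let $t\in[\tau,2\tau]$. Put
$$t'=\sqrt{t^2-|\xi|^2/4},\qquad z=t'n_1+itn_2,\qquad\zeta_1=-\frac\xi2-z,\qquad\zeta_2=-\frac\xi2+z .$$
Both $\zeta_j=t\omega_j$ belong to our index set. Let $m_1,m_2$ be given by Proposition 7 for $(-A_1,q_1,\zeta_1)$ and $(A_2,q_2,\zeta_2)$. Their phases satisfy
$$\varphi_1+\varphi_2=\varphi[a,\omega_2]+\big(\varphi[A_1,\omega_2]-\varphi[A_1,-\omega_1]\big),\qquad|\omega_1+\omega_2|\le|\xi|/\tau.\tag{12}$$

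The functions $u_j=e^{i\zeta_j\cdot x}m_j$ solve (4). By (8) and (11), $\|u_j\|_{H^2(B_1)}\le e^{C_0\tau}$. Fix $\tau=c_0L$ as in Lemma 4. That lemma gives
$$\Big|2z\cdot\hat a(\xi)+\hat p(\xi)+\big((2z\cdot a+p)R_0+\tau a\cdot R_1\big)^{\wedge}(\xi)\Big|\le e^{-\tau},\tag{13}$$
where
$$R_0=m_1m_2-1,\qquad R_1=\tau^{-1}\big(m_1Dm_2-m_2Dm_1+(A_1+A_2)m_1m_2\big).$$
Regard $R=(R_0,R_1)$ as a family indexed by $(\xi,z)$. By (8) and (11),
$$[R]_w\le C,\qquad[R_1]_1\le C\tau^{-1/2}.$$

### Step 1. A preliminary bound for $a$

Take $|\xi|\le\tau^{1/8}$, $t=\tau$ and $\omega=n_1+in_2$. Divide (13) by $2\tau$ and use (10)–(12). This gives
$$\Big|\int e^{-i\xi\cdot x}\,\omega\cdot a^\sharp\,e^{i\varphi[a,\omega]}\,dx\Big|\le C\tau^{-1/2}.$$

We remove the factor $e^{i\varphi}$ by the argument of Eskin and Ralston [ER]. Let $\Psi$ be defined on $\mathbb R^3$ like $\varphi[a,\omega]$, but without the cutoff. The two functions agree on the support of $a^\sharp$, and
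$$\omega\cdot a^\sharp\,(e^{i\Psi}-1)=i\,\omega\cdot\nabla(e^{i\Psi}-1-i\Psi).$$
On each plane parallel to $n_1$ and $n_2$, the factor $e^{-i\xi\cdot x}$ is constant and $e^{i\Psi}-1-i\Psi=O(|x|^{-2})$. By the divergence theorem, the integral of the right side over each such plane vanishes.

Hence $|\omega\cdot\hat a(\xi)|\le C\tau^{-1/2}$ for every frame, so $|\hat a^\perp(\xi)|\le C\tau^{-1/2}$. Sum over $|\xi|\le\tau^{1/8}$, bound the other modes by Lemma 3, and apply (3). We obtain
$$[a]_1\le C\tau^{-1/8}.\tag{14}$$

### Step 2. A convolution inequality

Restrict the family to $|\xi|\le N:=c_*\tau$, where $0<c_*\le1$. By (10)–(12) and (14),
$$[R]_1\le C(c_*+\tau^{-1/8}),$$
with $C$ independent of $c_*$. Define
$$d(l)=\tau|\hat a^\perp(l)|+|\hat p(l)| .$$
By (3), $\tau|\hat a|+|\hat p|\le K_0*d$.

For fixed $\xi$, let $\mathbb E$ denote the uniform average over $t\in[\tau,2\tau]$ and over all orthonormal pairs $(n_1,n_2)$ in $\xi^\perp$. For $\xi=0$ this space is $\mathbb R^3$. The average is invariant under changing the sign of $n_1$ or of $n_2$. Therefore
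$$\mathbb E|2z\cdot\hat a(\xi)+\hat p(\xi)|\ge\max\big\{|\hat p(\xi)|,\ \tau\,\mathbb E|n_1\cdot\hat a(\xi)|\big\}\ge c\,d(\xi).$$
Averaging (13) now yields
$$d(\xi)\le Ce^{-\tau}+\sum_lK^\xi(l)\,d(\xi-l),\qquad|\xi|\le N,\tag{15}$$
where
$$K^\xi=C\,(\mathbb E|\hat R|)*K_0\ \le\ K:=C\,\big(\sup_{\xi,z}|\hat R|\big)*K_0 .$$
Fix $c_*$ so small that, for large $\tau$,
$$\sum K\le\tfrac12,\qquad\sum wK\le C .$$
Constants may now depend on $c_*$.

Write $f_{\le\varrho}$ and $f_{>\varrho}$ for the restrictions of a sequence to $|l|\le\varrho$ and $|l|>\varrho$. Write $\|\cdot\|_r$ for the $\ell^r$ norm.

**Lemma 8.** *Let $f,g\ge0$ be summable and $0<\varrho\le\tau$. If $f\le g+K*f$ on $\{|l|\le\varrho\}$, then*
$$\|f\|_r\le2\|g\|_r+2\|f_{>\varrho}\|_r\quad(r=1,2),\qquad
\|f_{\le\varrho/2}\|_1\le2\|g\|_1+C\varrho^{-1-\mu}\|f\|_1 .$$

*Proof.* The inequality $f\le g+f_{>\varrho}+K*f$ holds everywhere. Iterating it gives
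$$f\le\sum_{j\ge0}K^{*j}*(g+f_{>\varrho}).$$
Young's inequality gives the first bound. For the second, note that if a sum of $j$ vectors is longer than $\varrho/2$, one of them is longer than $\varrho/(2j)$. So for $j\geq1$,
$$\|(K^{*j})_{>\varrho/2}\|_1\le j2^{1-j}\|K_{>\varrho/(2j)}\|_1\le Cj2^{-j}(j/\varrho)^{1+\mu}.$$
Sum over $j$. ∎

The a priori bounds give $\|d_{>N}\|_1\le C\tau^{-\mu}$. Lemma 8 applied to (15) gives
$$\|d\|_1\le C\tau^{-\mu},\qquad\|d_{\le N/2}\|_1\le C\tau^{-1-2\mu}.\tag{16}$$

Under the additional $H^s$ hypothesis, $\|d_{>N}\|_2\le C\tau^{-s}$, so Lemma 8 gives $\|d\|_2\le C\tau^{-s}$. For $|l|\le N$ we have $|l||\hat a^\perp(l)|\le d(l)$. The remaining modes of $\operatorname{curl}a$ are controlled by its $H^s$ norm. This proves (2).

### Step 3. A further gain from averaging

We claim that
$$\mathbb E\,|P_{\zeta_j}(l)|^{-1}\le C|l|^{-2}\qquad\text{if }|l|\ge2|\xi|,\ l\ne0.\tag{17}$$
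We have $P_{\zeta_j}(l)=b\pm2z\cdot l$, where $b=|l|^2-\xi\cdot l\ge|l|^2/2$. Fix the oriented plane spanned by $n_1,n_2$, and let $r$ be the length of the projection of $l$ onto it. Then $\pm2z\cdot l$ is distributed as
$$Z=2r(t'\cos\theta+it\sin\theta),$$
with $\theta$ uniform on $[0,2\pi)$. In particular $|Z|\le4r\tau$. If $4r\tau\le b/2$, then (17) is immediate.

Suppose that $4r\tau>b/2$. The map $(t,\theta)\mapsto(t'\cos\theta,t\sin\theta)$ is injective, and its Jacobian is
$$(t^2/t')\cos^2\theta+t'\sin^2\theta\ge\tau/2.$$
So $Z$ has planar density at most $C(r\tau)^{-2}$. It follows that $\mathbb E|b+Z|^{-1}\le C/(r\tau)\le C/b$. This proves (17).

We deduce that
$$\sum_{|l|\ge N/4}\ \sup_{|\xi|\le N/32}K^\xi(l)\le C\tau^{-2-\mu}.\tag{18}$$
By (11), there is a sequence $h\geq0$ with $\sum wh\le C$ such that
$$|\hat m_j(l)|+\tau^{-1}|\widehat{Dm_j}(l)|\le h(l)\,\frac{\tau+|l|}{\Lambda_{\zeta_j}(l)} .$$
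The right side is always at most $Ch(l)$. If $|l|\ge N/16$ and $|\xi|\le N/32$, then by (17) its average is at most $Ch(l)/\tau$. Moreover,
$$\sum_{|l|\ge N/16}\big(\tau^{-1}h(l)+\tau^{-1}|\hat A_j(l)|+K_0(l)\big)\le C\tau^{-2-\mu}.\tag{19}$$

Now $|\hat R|*K_0$ is bounded by a finite sum of convolutions of at most four of the sequences $|\hat m_j|$, $\tau^{-1}|\widehat{Dm_j}|$, $\tau^{-1}|\hat A_j|$ and $K_0$. At total frequency $|l|\ge N/4$, some factor has frequency at least $N/16$. Bound the other factors by their summable majorants, average this factor, and use (19). This proves (18).

Put $f=d_{\le N/2}$. By (15), $f\le g+K*f$ on $\{|\xi|\le N/32\}$, where
$$g(\xi)=\mathbf 1_{|\xi|\le N/32}\Big(Ce^{-\tau}+\sum_{|l|\ge N/4}K^\xi(l)\,d(\xi-l)\Big).$$
By (16) and (18), $\|g\|_1\le C\tau^{-2-2\mu}$. A second application of Lemma 8, together with (16), gives
$$\|d_{\le N/64}\|_1\le C\tau^{-2-2\mu}+C\tau^{-1-\mu}\tau^{-1-2\mu}\le C\tau^{-2-2\mu}.\tag{20}$$

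### Step 4. Conclusion

By (20) and the a priori bound on $p$,
$$\sum_l|\hat p(l)|\le C\tau^{-2-2\mu}+C\tau^{-\gamma}\le C\tau^{-\beta}.$$
Similarly, for $0<\varrho\le N/64$,
$$\sum_l|l||\hat a^\perp(l)|\le C\varrho\,\tau^{-3-2\mu}+C\varrho^{-\sigma}.$$
Take $\varrho=(c_*/64)\,\tau^{\alpha/\sigma}$. If $\sigma\le2\gamma+2$, then $\alpha=\sigma\le2+2\mu$, and both terms are $O(\tau^{-\alpha})$. Otherwise $\mu=\gamma$, and both terms have order $\tau^{-\alpha}$. Since $\tau=c_0L$, this proves (1). ∎

## 5. Proof of Theorem 2

We may assume that the given ball is $B_r$, with $\overline{B_r}\subset\Omega$. Indeed, a translation only multiplies far fields by a unimodular factor.

Let $(A,q)$ be supported in $B_r$ and small in $C^1\times C^0$. Write $\mathcal Gf=\Phi*f$. A Neumann series shows that the form
$$Q(v_1,v_2)=-\int v_1\,V_{A,q}(\mathrm{Id}+\mathcal GV_{A,q})^{-1}v_2$$
is uniformly bounded on $H^1(B_r)\times H^1(B_r)$. Its values on point sources are the numbers $u^s(x,y)$. Its value on the plane waves $e^{-ik\hat x\cdot z}$ and $e^{ikd\cdot z}$ is $4\pi u^\infty(\hat x,d)$. It therefore suffices to compare these values uniformly.

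### Parts (a) and (c)

Angular oscillations appear in Mandache's complex-valued examples [M]. To obtain real examples, we compare a medium with a rotation of itself.

Let $\phi$ be the angle about the $x_3$-axis, and let $O_\theta$ be rotation by $\theta$ about that axis. Fix a nonzero real axisymmetric $g\in C_c^\infty(B_r)$ that vanishes near the axis. For a large integer $n$, put $f_n=g\cos n\phi$. Take
$$(A_1,q_1)=(bf_ne_3,0)\ \text{ or }\ (0,bf_n),\qquad(A_2,q_2)=(-A_1,-q_1).$$
The amplitudes $b$ chosen below make these pairs small in $C^1\times C^0$.

With $Q$ the form of the first pair, let $F(\theta)=Q(v_1\circ O_\theta,v_2\circ O_\theta)$. This function has period $2\pi/n$. The data of the two pairs are $F(0)$ and $F(\pi/n)$.

For point sources on $\partial\Omega$, $F$ is holomorphic and uniformly bounded in a fixed strip about the real axis. For plane waves, $F$ is entire and $|F(\theta)|\le\exp(Ce^{|\operatorname{Im}\theta|})$. All nonconstant Fourier modes of $F$ have order at least $n$. Shift the contour in the formula for the coefficients, to a fixed height in the first case and to height $\log n$ in the second. We obtain
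$$\|\mathcal N_1-\mathcal N_2\|\le Ce^{-cn},\qquad\|u_1^\infty-u_2^\infty\|_{L^2}\le(C/n)^n .$$
So (N), respectively (F), holds with $n=\lceil C'L\rceil$ for a large constant $C'$.

Let $h_n=f_n$ in the electric case and $h_n=n^{-1}\operatorname{curl}(f_ne_3)$ in the magnetic case. Then $h_n$ is a sum of the two terms $e^{\pm in\phi}$, multiplied by amplitudes that are bounded in $C^\infty$ and supported in $\operatorname{supp}g$. We have $\|h_n\|_{L^2}\ge c$ and $\|h_n\|_{H^s}\le Cn^s$. The choices $b=cn^{-s}$ in the electric case and $b=cn^{-1-s}$ in the magnetic case prove (c).

For (a), integration by parts gives $|\mathcal Fh_n(\xi)|\le C_j|\xi|^{-j}$ for $|\xi|\ge Cn$ and every $j$. The Hessian of $\phi$ in $(x_1,x_2)$ has determinant $-(x_1^2+x_2^2)^{-2}\neq0$. Stationary phase in these two variables gives $\|\mathcal Fh_n\|_{L^\infty}\le C/n$. With Plancherel's theorem, these bounds imply
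$$\|h_n\|_{\mathcal W^0}\ge cn,\qquad\|h_n\|_{\mathcal W^s}\le C_sn^s\|h_n\|_{\mathcal W^0}\quad(s>0).$$
Choose $b=cn^{-\gamma}/\|h_n\|_{\mathcal W^0}$ in the electric case and $b=cn^{-1-\sigma}/\|h_n\|_{\mathcal W^0}$ in the magnetic case. The pairs lie in $\mathcal K$ and have the required separation. In the magnetic case, $\|A_j\|_{W^{2,\infty}}\le Cbn^2\le Cn^{-\sigma}\le M$ for large $n$. This proves (a).

### Part (b)

Fix $\vartheta>1$. Choose a real Gevrey cutoff $g\in C_c^\infty(B_r)$, equal to $1$ near $0$, with $\|g\|_{C^j}\le C^{j+1}(j!)^\vartheta$. Put $f_\theta=g(x)\cos(nx_1+\theta)$ and consider
$$(A,q)=(cn^{-1-\sigma}f_\theta e_3,0)\quad\text{or}\quad(0,cn^{-\gamma}f_\theta).$$
For small $c$ these pairs lie in $\mathcal K$. Between $\theta=0$ and $\theta=\pi$, the magnetic fields differ in $L^\infty$ by at least $c'n^{-\sigma}$ in the first case. In the second case the potentials differ by at least $c'n^{-\gamma}$.

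Let $F(\theta)=Q(v_1,v_2)$ for this medium, where $v_1,v_2$ are point sources on $\partial\Omega$ or plane waves. By translation invariance, for small $y$, the value $F(\theta+ny)$ is obtained from the formula for $F(\theta)$ by translating $g,v_1,v_2$ by $ye_1$. The cosine is left unchanged.

For smooth vector- or operator-valued functions of $y$, put
$$|X|_*=\sum_{j\ge0}\frac{\rho^j\|X^{(j)}(0)\|}{(j!)^\vartheta}.$$
By Leibniz's rule this seminorm is submultiplicative. For a small fixed $\rho>0$, the translates of $v_1,v_2$ in $H^1(B_r)$ and of $g$ in $C^1$ have uniformly bounded seminorms. Hence the resulting operators $V_{A,q}:H^1\to L^2$ satisfy $|V_{A,q}|_*\to0$ as $n\to\infty$, uniformly in $\theta$.

The Neumann series gives $|F(\theta+n\,\cdot)|_*\le C$. Therefore
$$\sup_\theta|F^{(j)}(\theta)|\le C(\rho n)^{-j}(j!)^\vartheta .$$
Since $F$ is $2\pi$-periodic, its Fourier series gives $|F(\pi)-F(0)|\le C\sup|F^{(j)}|$, uniformly for $j\ge2$. Taking $j=\lfloor(\rho n/e)^{1/\vartheta}\rfloor$ yields
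$$|F(\pi)-F(0)|\le C\exp(-cn^{1/\vartheta}).$$
Thus both data bounds hold with $n=C'(\log(1/\eta))^\vartheta$. Under either hypothesis $\log(1/\eta)=L^{1+o(1)}$, and $\vartheta>1$ is arbitrary. This proves (b). ∎
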